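\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}{Lemma}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\HP}{\mathbb H\mathrm P}
\newcommand{\g}{\mathfrak g}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\sign}{\operatorname{sign}}

\title[Positively curved exotic fifteen-spheres]{Positively curved exotic
fifteen-spheres:\\ a short proof without gluing metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Deng and Zhang proved that at least $508$ pairwise nondiffeomorphic
exotic fifteen-spheres admit positive sectional curvature. The known proofs
build two positively curved disks, match their boundaries, and smooth the
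seam. We give a short proof that uses one globally defined metric: a
connection metric over a convex hypersurface, whose squared fibre radius is
an affine function of the height. The curvature estimate comes from the
Jacobi equation and the Gauss equation, and a Cheeger deformation finishes
the construction. The argument applies to all star spheres, in every
dimension.
\end{abstract}

\maketitle

\section{Introduction}

We give a new and complete proof of the following theorem. Here $\mu$ is
the Eells--Kuiper invariant.

\begin{thmx}[Chen--Deng--Zhang {\cite[Theorem 1.1]{CDZ}}]\label{A}
For every integer $m$ there is an oriented smooth manifold $\Sigma_m$,
homeomorphic to $S^{15}$, which carries a smooth metric of strictly
positive sectional curvature and satisfies
\[
 \mu(\Sigma_m)=\frac{15m}{1016}\in\QQ/\ZZ .
\]
The $\Sigma_m$ with $1\le m\le1015$ are exotic and pairwise distinct as
oriented smooth manifolds. Those with $1\le m\le508$ remain pairwise
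nondiffeomorphic when orientations are forgotten.
\end{thmx}

Our $\Sigma_m$ are the manifolds of \cite{CDZ}, for any choice of the gauge
family used there.

Let $G=S^3$ be the group of unit quaternions. Let $G$ act orthogonally on
a Euclidean space $V$ of dimension $n\ge2$, and hence on the unit sphere
$S^n\subset\RR\times V$ by $q(t,z)=(t,qz)$. A \emph{star bundle} is a
principal right $G$-bundle $\pi:P\to S^n$ with a free left $G$-action
$\star$ that commutes with the principal action and covers the action on
$S^n$. We also require that, over some invariant neighbourhood $U$ of the
south pole $(-1,0)$,
\begin{equation}\label{standard}
 P|_U=U\times G,\qquad q\star(b,u)=(qb,qu).
\end{equation}
This is automatic \cite[Proposition 3.1]{GG1}, but in our examples it holds
by construction. Such bundles were introduced by Speran\c ca \cite{Sp},
following Gromoll and Meyer \cite{GM}. The geometric content of
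Theorem~\ref{A} is the following statement, which we also prove in full.

\begin{thmx}\label{B}
For every star bundle $P$, the manifold $P/\star$ admits a metric of
strictly positive sectional curvature.
\end{thmx}

\subsection*{Previous results}
He, Liu and Yau \cite{HLY} introduced a two-disk construction and used it
to put positive curvature on all homotopy seven-spheres. Deng, Hu and Zhang
\cite[Proposition 5.1]{DHZ} extended it to arbitrary $V$. As
Galaz-Garc\'ia observed \cite[Remark 4.4]{GG1}, this gives
Theorem~\ref{B}. Theorem~\ref{A} was proved in \cite{CDZ} and extended to
infinitely many dimensions in \cite{GG2}. Liu, Liu and Yau \cite{LLY}
upgraded the conclusion to strongly positive curvature and found further
examples.

All proofs of Theorem~\ref{A} or~\ref{B} known to us take the following
four steps.
\begin{enumerate}
\item Over one cap, estimate the full curvature tensor of a warped
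connection metric. In \cite{CDZ,LLY} this involves six curvature blocks and
a correcting four-form.
\item Over the other cap, design two profile functions for a doubly warped
product, and make a second curvature estimate.
\item Match the boundary metrics and compare the second fundamental forms.
\item Smooth the seam while keeping the curvature positive. The shortest
accounts quote the gluing theorem of Reiser and Wraith \cite{RW}; the papers
\cite{CDZ,LLY} prove their own.
\end{enumerate}

\subsection*{What is new}
The new contribution is the proof of Theorem~\ref{B} in
Sections~\ref{s:lemmas} and~\ref{s:metric}. We use the single metric
\[
 \pi^*g_B+(\eps+2C^2\eps^2t)\,|\omega|^2
\]
on all of $P$, where $B\subset\RR\times V$ is a convex hypersurface and
$\omega$ is a connection. Steps (3) and (4) therefore do not occur.

Step (1) is replaced by one inequality read off from the Jacobi equation.
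This suffices because a Cheeger deformation takes care of every plane that
contains no nonzero vector orthogonal to the orbits. Step (2) is replaced by
the observation that the curvature of $B$ and the Hessian of the height $t$
are both given by the second fundamental form of $B$. The relevant
expression then factors, and its positivity reduces to one bound on a slope.
Unlike the longer arguments, this one does not produce an explicit lower
curvature bound or strong positivity. Neither is part of Theorem~\ref{A}.

Two ideas are taken from \cite{HLY}: the fibres should be small, with
concave length where the connection is curved, and elsewhere only planes
orthogonal to the $\star$-orbits matter. The topology in
Sections~\ref{s:spheres} and~\ref{s:mu} is a condensed version of that in
\cite{CDZ}, with the filling presented as in \cite{GG2}. It is shorter in
part because we do not need the two-disk presentation
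\cite[Proposition 2.4]{CDZ}.

No result of these recent papers is used. Beyond textbook material, we
quote only O'Neill's theorems on submersions, the groups $\pi_6(S^3)$ and
$\pi_{10}(S^3)$, the Pontryagin class of $\HP^r$, and the Eells--Kuiper
invariant. Each is stated where it is needed.

\section{Two lemmas}\label{s:lemmas}

Give $\g=\operatorname{Im}\HH$ its Euclidean inner product, so that the
bi-invariant metric $g_G$ has curvature $1$. If $G$ acts on $M$, then
$\xi_M$ denotes the action field of $\xi\in\g$. We write
$K_M(X,Y)=\langle R(X,Y)Y,X\rangle$ for the unnormalized sectional
curvature.

For a Riemannian submersion $\sigma:P\to M$, horizontal lifts of geodesics
are geodesics, and \emph{O'Neill's inequality}
$K_M(\sigma_*X,\sigma_*Y)\ge K_P(X,Y)$ holds for horizontal $X,Y$
\cite{ON}.

The first lemma is a standard use of Cheeger's deformation \cite{Ch}.

\begin{lemma}\label{cheeger}
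Let $G$ act isometrically on a closed Riemannian manifold $(M,g)$. Suppose
that every tangent two-plane containing a nonzero vector orthogonal to the
orbit has positive curvature. Then $M$ admits a metric of positive sectional
curvature.
\end{lemma}

\begin{proof}
Define $\nu:TM\to\g$ by $\langle\nu X,\xi\rangle=\langle X,\xi_M\rangle$.
For $\lambda>0$ give $M\times G$ the metric $g+\lambda^{-1}g_G$. The action
$q(x,u)=(qx,qu)$ is free and isometric, and its quotient is diffeomorphic to
$M$. Each orbit contains a point $(x,1)$, where the horizontal vectors are
$\hat X=(X,-\lambda\nu X)$ with $X\in T_xM$. We have
\[
 K_{M\times G}(\hat X,\hat Y)=K_M(X,Y)+\lambda^3|\nu X\wedge\nu Y|^2 .
\]
The $g$-orthonormal pairs with $K_M(X,Y)\le0$ form a compact set. By
hypothesis $\nu$ is injective on the span of each such pair, so
$\nu X\wedge\nu Y\ne0$ on this set. For large $\lambda$ the right side is
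therefore positive for all orthonormal pairs. Apply O'Neill's inequality.
\end{proof}

Next let $\pi:P\to B$ be a principal $G$-bundle over a Riemannian manifold,
with connection form $\omega$. Its curvature $\Omega$ is a two-form on $B$
with values in the adjoint bundle. A point $p\in P$ identifies the fibre of
that bundle over $\pi(p)$ with $\g$.

\begin{lemma}\label{jacobi}
Give $P$ the metric $\pi^*g_B+h|\omega|^2$, where $h>0$ is a smooth function
on $B$. Let $\tilde X,\tilde Y\in T_pP$ project to $X,Y$, and suppose that
$\omega(\tilde X)=0$ and $\omega(\tilde Y)=v$. Then
\begin{align*}
 K_P(\tilde X,\tilde Y)\ge{}&K_B(X,Y)-\tfrac12\Hess h(X,X)\,|v|^2
      -h\langle(\nabla_X\Omega)(X,Y),v\rangle\\
 &-2\,dh(X)\langle\Omega(X,Y),v\rangle-h|\Omega(X,Y)|^2 .
\end{align*}
\end{lemma}

\begin{proof}
Take a curve $c(\tau)$ in $P$ with $c'(0)=\tilde Y$, and let $X_\tau$ be the
parallel transport of $X$ along $\pi\circ c$. Let $s\mapsto\Gamma(s,\tau)$
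be the horizontal lift of the geodesic $s\mapsto\exp(sX_\tau)$ starting at
$c(\tau)$. These lifts are geodesics. Hence
$\tilde J=\partial_\tau\Gamma|_{\tau=0}$ and $J=\pi_*\tilde J$ are Jacobi
fields, with $\tilde J(0)=\tilde Y$, $J(0)=Y$ and $J'(0)=0$. At $s=0$ the
Jacobi equation gives
\[
 \tfrac12(|\tilde J|^2)''=|\tilde J'|^2-K_P(\tilde X,\tilde Y),\qquad
 \tfrac12(|J|^2)''=-K_B(X,Y).
\]
Put $v(s)=\omega(\tilde J(s))$. Since $|\tilde J|^2=|J|^2+h|v|^2$, we get
\[
 K_P(\tilde X,\tilde Y)\ge K_B(X,Y)-\tfrac12\bigl(h|v|^2\bigr)''(0).
\]
Because $\omega(\partial_s\Gamma)=0$, the structure equation gives
\[
 v'(s)=d\omega(\partial_s\Gamma,\partial_\tau\Gamma)=\Omega(\gamma',J),
 \qquad \gamma(s)=\exp(sX).
\]
Here $\Omega$ is expressed in the frame $\Gamma(s,0)$, which is parallel.
Thus $v'(0)=\Omega(X,Y)$ and, since $J'(0)=0$,
$v''(0)=(\nabla_X\Omega)(X,Y)$. Now expand $(h|v|^2)''$ by the product rule.
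\end{proof}

\section{Proof of Theorem \ref{B}}\label{s:metric}

\subsection*{The connection}
The conformal dilations of $S^n$ fixing the two poles commute with $G$.
After composing $\pi$ with one of them, we may assume that the set $U$ in
\eqref{standard} contains $\{t\le\frac12\}$. Choose a connection on $P$ that
equals $u^{-1}du$ over $\{t\le\frac12\}$, and average it over the
$\star$-action. The result $\omega$ is $\star$-invariant. It still equals
$u^{-1}du$ over $\{t\le\frac12\}$, because that form is $\star$-invariant.
Fix $C>0$ such that
\begin{equation}\label{C}
 |(\nabla_X\Omega)(X,Y)|\le C|X|^2|Y|,\qquad |\xi z|\le C|\xi||z|
\end{equation}
for all vectors $X,Y$ tangent to the round sphere $S^n$, and all $\xi\in\g$,
$z\in V$.

\subsection*{The base}
We keep the northern hemisphere round and stretch the southern one into a
long convex tail. Choose a smooth function $f:\RR\to\RR$ with
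\begin{equation}\label{f}
 f(t)=\tfrac12t^2\ \text{ for }t\ge0,\qquad f''>0,\qquad f'>-C^{-4}.
\end{equation}
To obtain one, take for $f''$ any positive smooth function that equals $1$
on $[0,\infty)$ and has integral less than $C^{-4}$ over $(-\infty,0]$. Put
\[
 F(t,z)=f(t)+\tfrac12|z|^2,\qquad B=\{F=\tfrac12\}\subset\RR\times V .
\]
The function $F$ is proper, has its minimum $0$ at the origin, and has
positive definite Hessian
\[
 H=f''dt^2+|dz|^2 .
\]
So $B$ is compact, $|z|\le1$ on $B$, and radial projection $B\to S^n$ is an
equivariant diffeomorphism. It is the identity where $t\ge0$. We use it to
regard $P$ as a bundle over $B$; then $\omega=u^{-1}du$ over
$B\cap\{t\le\frac12\}$.

Give $B$ the induced metric $g_B$. Its vector-valued second fundamental form
is $-H\,\nabla F/|\nabla F|^2$. The $t$-component of this form is the
Hessian of $t|_B$. Together with the Gauss equation this gives
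\begin{equation}\label{gauss}
 \Hess t=-\frac{f'\,H}{|\nabla F|^2},\qquad
 K_B(X,Y)=\frac{H(X,X)H(Y,Y)-H(X,Y)^2}{|\nabla F|^2}.
\end{equation}

\subsection*{The metric}
For small $\eps>0$ give $P$ the metric
\begin{equation}\label{metric}
 \pi^*g_B+h|\omega|^2,\qquad h=\eps+2C^2\eps^2t .
\end{equation}
Both actions on $P$ are isometric. So $M=P/\star$ has a quotient metric, and
the principal action descends to an isometric action of $G$ on $M$. We show
that this action satisfies the hypothesis of Lemma~\ref{cheeger} when $\eps$
is small.

Take a plane in $TM$ containing a unit vector orthogonal to the orbit. Lift
the plane to $T_pP$, orthogonally to the $\star$-orbit, and let $\tilde X$
be the lift of that vector. The fibres of $\pi$ project to the orbits in
$M$, so $\tilde X$ is also orthogonal to the fibre of $\pi$. That is,
$\omega(\tilde X)=0$. Complete $\tilde X$ to an orthogonal basis
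$\tilde X,\tilde Y$ of the lifted plane, and put
\[
 X=\pi_*\tilde X,\qquad Y=\pi_*\tilde Y,\qquad \eta=h\,\omega(\tilde Y).
\]
After rescaling $\tilde Y$ we have
\begin{equation}\label{norm}
 |X|=1,\qquad \langle X,Y\rangle=0,\qquad |Y|^2+|\eta|^2=1 .
\end{equation}
Orthogonality to the action fields $\xi_P$ of $\star$ reads
\begin{equation}\label{hor}
 \langle X,\xi_B\rangle=0,\qquad
 \langle Y,\xi_B\rangle+\langle\eta,\omega(\xi_P)\rangle=0
 \qquad\text{for all }\xi\in\g .
\end{equation}
The set $\mathcal S$ of all $(p,X,Y,\eta)$ satisfying \eqref{norm} and
\eqref{hor} is compact and \emph{does not depend on $\eps$}.

Apply Lemma~\ref{jacobi} with $v=\eta/h$. As $\eps\to0$, uniformly on $B$,
\[
 h\to0,\qquad \frac{dh}{h}\to0,\qquad \frac{\Hess h}{2h^2}\to C^2\Hess t .
\]
So the lower bound for $K_P(\tilde X,\tilde Y)$ in that lemma converges,
uniformly on $\mathcal S$, to the continuous function
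\[
 Q=K_B(X,Y)-C^2\Hess t(X,X)\,|\eta|^2
       -\langle(\nabla_X\Omega)(X,Y),\eta\rangle .
\]
By compactness and O'Neill's inequality, it remains to show that $Q>0$ at
each point of $\mathcal S$.

\subsection*{Positivity where $t\ge\frac12$}
Here $B$ is the unit sphere and $\Hess t=-t\,g_B$. By \eqref{C} and
\eqref{norm},
\[
 Q\ge|Y|^2+\tfrac12C^2|\eta|^2-C|Y||\eta|
   =\bigl(|Y|-\tfrac12C|\eta|\bigr)^2+\tfrac14C^2|\eta|^2>0 .
\]

\subsection*{Positivity where $t<\frac12$}
Here $\Omega$ vanishes identically, and $\omega(\xi_P)=u^{-1}\xi u$ at
$p=(b,u)$. Write $Y=Y_0+cX$ with $H(X,Y_0)=0$. By \eqref{gauss},
\begin{equation}\label{factor}
 Q=\frac{H(X,X)}{|\nabla F|^2}\Bigl(H(Y_0,Y_0)+C^2f'\,|\eta|^2\Bigr).
\end{equation}
Take $\xi=u\eta u^{-1}$ in \eqref{hor}. Since $\xi_B=(0,\xi z)$ and
$|z|\le1$, we get from \eqref{C}
\[
 |\eta|^2=-\langle Y_0,\xi_B\rangle\le C|\eta|\,|dz(Y_0)|,
 \qquad\text{hence}\qquad |\eta|^2\le C^2H(Y_0,Y_0).
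\]
If $\eta\ne0$, the bracket in \eqref{factor} is therefore at least
$(C^{-2}+C^2f')|\eta|^2$, which is positive by \eqref{f}. If $\eta=0$, then
$X,Y$ are orthonormal, so $Y_0\ne0$ and the bracket is again positive.

Thus $Q>0$ on $\mathcal S$, and Lemma~\ref{cheeger} completes the proof of
Theorem~\ref{B}. The choices were made in the order
$\omega$, $C$, $f$, $\eps$, $\lambda$. \qed

\section{The fifteen-spheres}\label{s:spheres}

Let $G$ act on $\HH^{r+1}$ by left multiplication, so that
$\HP^r=G\backslash S^{4r+3}$. A \emph{gauge family of degree $k$} is a
smooth map
\[
 \beta:S^3\times S^{11}\to G,\qquad \beta(a,qw)=q\beta(a,w)q^{-1},
\]
such that $\beta(\cdot,w):S^3\to G$ has degree $k$. Equivalently,
$w\mapsto\beta(a,w)w$ is a family of gauge transformations of the Hopf
bundle $S^{11}\to\HP^2$, parametrized by $a\in S^3$.

\begin{lemma}\label{exist}
Gauge families of degree $180m$ exist for all $m\in\ZZ$.
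\end{lemma}

\begin{proof}
Let $\mathcal G_r$ be the space of continuous maps $\beta:S^{4r+3}\to G$
with $\beta(qw)=q\beta(w)q^{-1}$, based at the constant map $1$. Evaluation
at a point identifies $\mathcal G_0$ with $G$. The sphere $S^{4r+3}$ is
obtained from $S^{4r-1}$ by attaching one free cell $G\times D^{4r}$, via
$(q,w)\mapsto q(w,\sqrt{1-|w|^2})$. Hence restriction
$\mathcal G_r\to\mathcal G_{r-1}$ is a fibration, with fibre
$\Omega^{4r}S^3$ over the base point. The cokernel of
$\pi_3\mathcal G_r\to\pi_3\mathcal G_{r-1}$ therefore embeds in
$\pi_{4r+2}(S^3)$.

Since $\pi_6(S^3)=\ZZ/12$ and $\pi_{10}(S^3)=\ZZ/15$ \cite{Toda}, the image
of $\pi_3\mathcal G_2$ in $\pi_3\mathcal G_0=\ZZ$ contains $180\ZZ$. This
gives a continuous family of degree $180m$. To make it smooth, approximate
it by a smooth $\HH$-valued map $\beta_1$, form the average
$\int_Gq^{-1}\beta_1(a,qw)q\,dq$, and divide by the norm.
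\end{proof}

For a gauge family $\beta$, the map $\Phi(a,w)=(a,\beta(a,w)w)$ is a
diffeomorphism of $S^3\times S^{11}$; its inverse is given by the same
formula with $\beta^{-1}$. Define
\[
 \Sigma_\beta=(D^4\times S^{11})\cup_\Phi(S^3\times D^{12}).
\]
This is the surgery model of \cite[Section 2]{CDZ}, written with left
instead of right quaternionic lines.

\begin{lemma}\label{star}
The manifold $\Sigma_\beta$ is homeomorphic to $S^{15}$, and it is the
quotient $P/\star$ of a star bundle.
\end{lemma}

\begin{proof}
Let $V=\RR^3\oplus\HH^3$, with trivial action on $\RR^3$. The unit sphere
$S^{15}\subset\RR\times V=\RR^4\times\HH^3$ is the union of the invariant
pieces
\[
 U_0=\{|a|\le|w|\}\cong D^4\times S^{11},\qquad
 U_1=\{|a|\ge|w|\}\cong S^3\times D^{12},
\]
glued by the identity. Since $\Phi$ extends radially to a homeomorphism of
$S^3\times D^{12}$, the first claim follows.

Form $P$ by gluing $(b,u)\in\partial U_0\times G$ to
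$(b,\beta(b)^{-1}u)\in\partial U_1\times G$. By the equivariance of $\beta$,
the actions $q\star(b,u)=(qb,qu)$ on the two pieces agree. The south pole
lies in the interior of $U_1$, so $P$ is a star bundle. The map
$(b,u)\mapsto u^{-1}b$ identifies $(U_i\times G)/\star$ with $U_i$. The
point $b\in\partial U_0$ is represented by $(b,1)$, so it is glued to
$\beta(b)b=\Phi(b)\in\partial U_1$. Hence $P/\star\cong\Sigma_\beta$.
\end{proof}

The second paragraph of this proof also works when $U_0,U_1$ are the two
hemispheres, for any $V$. So Theorem~\ref{B} covers every \emph{star
sphere}, that is, every twisted sphere with attaching map
$z\mapsto\beta(z)z$ for a smooth conjugation-equivariant
$\beta:S(V)\to G$. In particular it contains \cite[Theorem 6.3]{CDZ}.

\section{The Eells--Kuiper invariant}\label{s:mu}

Let an oriented homotopy fifteen-sphere $\Sigma$ bound a compact spin
manifold $Z$. Then $H^i(Z,\Sigma)\cong H^i(Z)$ for $i=4,8,12$. A product of
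such classes of total degree $16$ can thus be evaluated on $[Z,\Sigma]$; we
write $\langle\cdot\rangle$ for the value. Eells and Kuiper \cite{EK} proved
that
\begin{equation}\label{EK}
 \mu(\Sigma)=
 \frac{\langle153p_1^4-360p_1^2p_2+80p_2^2+192p_1p_3\rangle}{187269120}
 -\frac{\sign Z}{65024}\in\QQ/\ZZ,
\end{equation}
where $p_i=p_i(Z)$, depends only on the oriented diffeomorphism type of
$\Sigma$. (The first term comes from the polynomial $\hat A_4+L_4/65024$, in
which $p_4$ cancels.) Clearly $\mu(S^{15})=0$ and
$\mu(-\Sigma)=-\mu(\Sigma)$.

We use two classical facts. A quaternionic line bundle, viewed as a real
bundle, has Euler class $\pm c_2$ and total Pontryagin class $(1-c_2)^2$.
If $\gamma$ is the tautological bundle over $\HP^r$ and $x=-c_2(\gamma)$,
then $p(\HP^r)=(1+x)^{2r+2}/(1+4x)$ \cite[\S15]{BH}.

\begin{lemma}\label{mu}
If $\beta$ has degree $k$, then $\mu(\Sigma_\beta)=k/12192$ for the
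orientation specified below.
\end{lemma}

\begin{proof}
\emph{The filling.}
Let $N$ be the unit disk bundle of $\gamma\to\HP^2$. Then
$\partial N=S^{11}$ and $N\cup_{S^{11}}D^{12}=\HP^3$. Explicitly, send
$\lambda w\in N$, where $|w|=1$, $\lambda\in\HH$ and $|\lambda|\le1$, to
$[w:\bar\lambda]$, and send $w\in D^{12}$ to $[w:1]$. The map $\Phi$ extends
to $S^3\times N$, $\HH$-linearly on the fibres. Gluing along $S^3\times N$
and rounding corners, put
\[
 Z=(D^4\times N)\cup_\Phi(D^4\times\HP^3),\qquad
 \text{so that }\partial Z=\Sigma_\beta .
\]

The two copies of $D^4\times N$ form the disk bundle of a quaternionic line
bundle $E$ over $Y=S^4\times\HP^2$. The rest of $Z$ is the handle
$D^4\times D^{12}$. Hence $Z$ deformation retracts onto the union of $Y$ and
$\{0\}\times\HP^3$, which meet in $\HP^2$. This union has cells only in
dimensions $0,4,8,12$. It follows that $Z$ is spin, that
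$H^i(Z)\cong H^i(Y)$ for $i\le8$, and that $H^*(Z)$ injects into
$H^*(Y)\oplus H^*(\HP^3)$.

Let $x,y\in H^4(Z)$ correspond to $-c_2(\gamma)$ and to a generator of
$H^4(S^4)$. Then $y^2=0$, and $y$ vanishes on $\HP^3$. The bundle $E$
restricts to $\gamma$ on $\HP^2$, and its clutching function over $S^4$ has
degree $k$. So we can choose the sign of $y$ to have $-c_2(E)=x+ky$. Orient
$Y$ by $x^2y$, orient $E$ so that its Euler class is $x+ky$, and give $Z$
and $\partial Z$ the resulting orientations.

\emph{Intersection numbers.}
The Poincar\'e dual of $Y\subset Z$ restricts on $Y$ to the Euler class of
$E$, so it equals $x+ky$. Thus $\langle(x+ky)c\rangle=c[Y]$ for
$c\in H^{12}(Z)$. Taking $c=x^2y$ and $c=x^3$ gives
\begin{equation}\label{numbers}
 \langle x^3y\rangle=1,\qquad \langle x^4\rangle=-k .
\end{equation}
In the basis $x^2,xy$ of $H^8(Z)$ the intersection form is
$\left(\begin{smallmatrix}-k&1\\1&0\end{smallmatrix}\right)$, so
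$\sign Z=0$.

\emph{Pontryagin numbers.}
We have
\[
 p(Z)=\frac{(1+x)^6(1+x+ky)^2}{1+4x}=(1+3x+9x^2-x^3)(1+x+2ky).
\]
Indeed, the first equality holds on $Y$, whose normal bundle is $E$, and on
$\HP^3$, whose normal bundle is trivial. The second uses $y^2=0$. Therefore
\[
 p_1=4x+2ky,\qquad p_2=12x^2+6kxy,\qquad p_3=8x^3+18kx^2y,
\]
and \eqref{numbers} gives
\begin{align*}
 \langle p_1^4\rangle&=\langle256x^4+512kx^3y\rangle=256k,&
 \langle p_2^2\rangle&=\langle144x^4+144kx^3y\rangle=0,\\
 \langle p_1^2p_2\rangle&=\langle192x^4+288kx^3y\rangle=96k,&
 \langle p_1p_3\rangle&=\langle32x^4+88kx^3y\rangle=56k.
\end{align*}
By \eqref{EK},
\[
 \mu(\Sigma_\beta)=\frac{153\cdot256-360\cdot96+192\cdot56}{187269120}\,k
 =\frac{15360\,k}{187269120}=\frac{k}{12192}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $\Sigma_m=\Sigma_\beta$, where $\beta$ is any gauge family of degree
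$180m$; one exists by Lemma~\ref{exist}. By Lemma~\ref{star} and
Theorem~\ref{B}, $\Sigma_m$ is homeomorphic to $S^{15}$ and admits a metric
of strictly positive sectional curvature. By Lemma~\ref{mu},
\[
 \mu(\Sigma_m)=\frac{180m}{12192}=\frac{15m}{1016}.
\]
Since $\gcd(15,1016)=1$, these values are nonzero and pairwise distinct for
$1\le m\le1015$. A diffeomorphism $\Sigma_i\to\Sigma_j$, whether or not it
preserves orientation, forces $i\equiv\pm j\pmod{1016}$. This is impossible
for $1\le i<j\le508$.
\end{proof}

\end{document}
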